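\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Calder\'on problem for porous and micropolar solids]{Calder\'on problem for porous and micropolar solids\\ via systems of Stokes type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Calder\'on problem for three classical coupled models of isotropic elasticity, for smooth coefficients in three dimensions. More precisely, the \emph{Dirichlet-to-Neumann map} of Biot's poroelastic system at a single frequency determines all eight coefficients if the pore fluid is viscous, and this fails without viscosity. The corresponding maps also determine the six coefficients of coupled thermoelasticity and the six moduli of a Cosserat solid. We assume no smallness, no analyticity and no knowledge of the medium near the boundary. These results follow from one theorem: a system of Stokes operators and Laplacians, coupled by curl terms and by an \emph{arbitrary} matrix potential, is uniquely determined by exterior measurements.
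\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on problem asks for the coefficients of an elliptic equation, given the boundary data of its solutions. Sylvester-Uhlmann \cite{SU87} solved it for isotropic conductivities by means of \emph{complex geometric optics (CGO)} solutions, while the three-dimensional problem for the Lam\'e system was settled only recently \cite{Ope26}. Materials such as fluid-saturated rock, bone and granular media are not described by the Lam\'e system alone: the displacement is coupled to a pressure, a temperature or a microrotation. In this paper we prove global uniqueness for these coupled systems.

\subsection{Calder\'on problem in poroelasticity}
Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outer normal $\nu$. All coefficients are smooth on $\overline\Omega$, and $\epsilon(u)$ is the symmetric gradient of $u$. At a frequency $\omega>0$, Biot's equations \cite{Bio56} for the solid displacement $u$, the relative fluid displacement $u_f$ and the pore pressure $p$ read
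\begin{equation}\label{eq:biot}
\begin{aligned}
&\dv\sigma+\omega^2(\rho u+\rho_fu_f)=0, &&\sigma=2\mu\epsilon(u)+(\lambda\dv u-\alpha p)\id,\\
&\nabla p=\omega^2\rho_fu+(\omega^2m+i\omega b)u_f, &&p=-M(\alpha\dv u+\dv u_f).
\end{aligned}
\end{equation}
Here $\lambda,\mu$ are the drained Lam\'e moduli, $\alpha$ is the Biot-Willis coefficient and $M$ is the Biot modulus. The functions $\rho,\rho_f,m$ are the bulk density, the fluid density and the effective fluid inertia, and $b$ is the viscosity divided by the permeability. Eliminating $u_f$ leaves an elliptic system for $(u,p)$. When its Dirichlet problem is uniquely solvable, we define the \emph{Dirichlet-to-Neumann (DN) map}
\[
\Lambda:(u,p)|_{\partial\Omega}\mapsto(\sigma\nu,\,u_f\cdot\nu)|_{\partial\Omega}.
\]

\begin{theorem}\label{thm:biot}
Fix $\omega>0$. Consider two sets of real coefficients $(\lambda,\mu,\alpha,M,\rho,\rho_f,m,b)$ such that $\mu$, $\lambda+2\mu$, $M$, $\rho_f$ and $b$ are positive on $\overline\Omega$, and such that both Dirichlet problems are uniquely solvable. If the DN maps agree, then all eight coefficients agree in $\Omega$.
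\end{theorem}

The assumption $b>0$ cannot be dropped, see Proposition \ref{prop:inviscid}. Coupled thermoelasticity, with the reference temperature normalised to one, is the system
\begin{equation}\label{eq:thermo}
\dv\sigma+\omega^2\rho u=0,\qquad \dv(k\nabla p)+i\omega(cp+\alpha\dv u)=0,
\end{equation}
with $\sigma$ as in \eqref{eq:biot}. Now $p$ is the temperature, $k$ the conductivity and $c$ the heat capacity, and the DN map returns $(\sigma\nu,k\partial_\nu p)$. For $\rho=0$ this is also Biot's model of consolidation.

\begin{theorem}\label{thm:thermo}
Fix $\omega>0$. Among real coefficients with $\mu,\lambda+2\mu,k>0$ for which the Dirichlet problem is uniquely solvable, the DN map of \eqref{eq:thermo} determines $\lambda,\mu,\alpha,\rho,k$ and $c$.
\end{theorem}

\subsection{Micropolar solids and systems of Stokes type}
We extend dot products complex bilinearly and write $X^2=X\cdot X$, also for matrices. A \emph{Cosserat} or \emph{micropolar} solid \cite{Eri99} has a displacement $u$ and a microrotation $\phi$, with energy proportional to
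\begin{equation}\label{eq:cosserat}
\int_\Omega 2\mu\epsilon(u)^2+\lambda(\dv u)^2+\kappa(\curl u-2\phi)^2+2\mu'\epsilon(\phi)^2+\lambda'(\dv\phi)^2+\kappa'(\curl\phi)^2\,dx.
\end{equation}
The static DN map sends $(u,\phi)|_{\partial\Omega}$ to the force and couple tractions of the minimiser.

\begin{theorem}\label{thm:cosserat}
Among real moduli for which $\mu,\kappa,3\lambda+2\mu,\mu',\kappa',3\lambda'+2\mu'$ are positive on $\overline\Omega$, the static DN map of \eqref{eq:cosserat} determines all six moduli.
\end{theorem}

We now describe the general result behind these theorems. Let $r\geq1$, $s\geq0$ and $n=4r+s$. We write $U=(w,\pi,p)\in(\C^3)^r\times\C^r\times\C^s=\C^n$. The operators $\nabla,\dv,\curl$, and products with vectors in $\C^3$, act on each of the $r$ fields separately. An operator of \emph{Stokes type} is
\begin{equation}\label{eq:S}
\mc SU=\big(-\curl\curl w+\curl(Ew)+\nabla\pi+FU,\quad \dv w-GU,\quad \Delta p+HU\big).
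\end{equation}
Here $E$ is an $r\times r$ matrix acting on the index of the fields, and $F,G,H$ are matrices of sizes $3r\times n$, $r\times n$ and $s\times n$. All four are smooth and complex valued on $\R^3$, and otherwise arbitrary.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact subset of an open ball $B\subset\R^3$, and let $\mc S_1,\mc S_2$ be operators of Stokes type whose coefficients agree outside $\Sigma$. Assume that for every smooth solution of $\mc S_1U_1=0$ in $B$ there is a smooth solution of $\mc S_2U_2=0$ in $B$ with $U_2=U_1$ in $B\setminus\Sigma$. Then $E_1=E_2$, $F_1=F_2$, $G_1=G_2$ and $H_1=H_2$.
\end{theorem}

\subsection{Previous work on Calder\'on type problems in elasticity}
For the Lam\'e system, Nakamura-Uhlmann \cite{NU95} recovered the boundary jets of the moduli. Interior uniqueness for nearly constant $\mu$ is due to Nakamura-Uhlmann \cite{NU94} and Eskin-Ralston \cite{ER02}. The general smooth static case was proved by OpenAI \cite{Ope26}, which is the work closest to ours; see also Diao-Durdiev \cite{DD26}. Diao-Dong-Durdiev-Zhou \cite{DDDZ26} recovered the moduli and the density at a fixed frequency, with finite regularity. The viscosity in the Stokes system was determined by Heck-Li-Wang \cite{HLW07}. All these results concern a single vector field.

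Less is known for coupled systems. Tan \cite{Tan23} studied the thermoelastic DN map and obtained boundary determination, and uniqueness in the analytic category. For Biot's equations there are Carleman estimates with applications to inverse source problems \cite{BY13} and to the recovery of coefficients from interior observations \cite{BR15}, as well as methods for imaging fractures in a known background \cite{PN21}. Identification problems for generalised continua are surveyed in \cite{FPF24}. We know of no previous interior uniqueness theorem from the DN map, for general smooth coefficients, for any of the three models above.

\subsection{Proof ideas}
Composing $\mc S$ with a fixed first order operator, on either side, produces a system with principal part $\Delta$. For the Lam\'e system these two reductions go back to Weck \cite{Wec69} and to Eskin-Ralston \cite{ER02}. One of them gives CGO solutions of $\mc S_1$ with phase $e^{\tau\theta\cdot x}$, where $\theta^2=0$. The other shows that the compactly supported difference $U_2-U_1$ has an expansion in powers of $\tau^{-1}$.

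The leading term of this expansion solves a Del Bar equation, and it depends holomorphically on $\theta$ because compactly supported solutions are unique. Liouville's theorem then restricts its form. This use of holomorphic families of null vectors is due to Eskin \cite{Esk01}, and we use it in the form given by Ceki\'c \cite[Lemma 4.1]{Cek23}. It was applied to differences of elastic solutions, with amplitudes constrained by $\theta\cdot w=0$, in \cite{Ope26}.

For coupled systems the leading term is not enough. It does not see $H$ or the density. Moreover, Liouville's theorem leaves room for a \emph{non-local} relation between the two solutions, in which $\pi_2-\pi_1$ contains an approximate scalar potential of $\curl w_1$. The new step is to construct this potential as a formal series and to subtract it. The second term of the expansion then also solves a Del Bar equation with a holomorphic source. It has negative homogeneity in $\theta$, so it vanishes, and this determines every coefficient.

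In Biot's system one freedom remains, namely a rescaling of the pressure. We remove it by using that the physical coefficients are real while viscosity makes the equations complex.

\subsection{Further remarks and perspectives}
Our results require smooth isotropic media and data on the whole boundary. We do not address partial data, rough coefficients or stability. Theorem \ref{thm:main} allows any number of fields, anisotropic zeroth order terms and incompressible constraints ($G=0$), so it should be useful for other models as well. For each model one still has to carry out boundary determination and to read off the physical parameters from $E,F,G,H$.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains the factorisation of $\mc S$, boundary determination, and facts about the Del Bar equation and the null cone. In Section \ref{sec:cgo} we construct CGO solutions and compare them for two systems. Theorem \ref{thm:main} is proved in Section \ref{sec:stokes}, and Theorems \ref{thm:biot}--\ref{thm:cosserat} in Section \ref{sec:elastic}.

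\section{Preliminaries}\label{sec:prelim}

For any quantity attached to two systems we write $\delta X=X_2-X_1$. We set $\partial_\theta=\theta\cdot\nabla$ for $\theta\in\C^3$, and denote the null cone by $\mc C=\{\theta\in\C^3\setminus\{0\}\mid\theta^2=0\}$.

\subsection{Operators of Stokes type}
We say that an operator is of \emph{Laplace type} if it has the form $\Delta+\sum_j\Gamma_j\partial_j+\Gamma_0$ with smooth matrix coefficients. Define
\[
\mc J(v,f,q)=(v+\nabla f,\ \dv v,\ q),\qquad \mc P=\mc J\mc S,\qquad \mc Q=\mc S\mc J.
\]
Since $\Delta=\nabla\dv-\curl\curl$, we have for $U=(w,\pi,p)$ and $Y=(v,f,q)$
\begin{align}
\mc PU&=\big(\Delta w+\curl(Ew)+\nabla(\pi-GU)+FU,\ \ \Delta\pi+\dv(FU),\ \ \Delta p+HU\big),\label{eq:P}\\
\mc QY&=\big(\Delta v+\curl(Ev)+\nabla E\times\nabla f+F\mc JY,\ \ \Delta f+\dv v-G\mc JY,\ \ \Delta q+H\mc JY\big).\label{eq:Q}
\end{align}
Both $\mc P$ and $\mc Q$ are therefore of Laplace type, and $\mc P\mc J=\mc J\mc Q$.

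\subsection{Boundary determination}\label{ssec:bdry}
Consider symmetric complex bilinear forms
\[
\mc B(U,V)=\int_\Omega(a_2+a_1+a_0)(U,V)\,dx+\int_{\partial\Omega}a_\partial(U,V)\,dS
\]
with smooth coefficients. Here $a_i$ contains $i$ derivatives in total, at most one on each argument, and $a_\partial$ contains none. We identify these forms with their quadratic forms. We assume that $a_2$ is a direct sum of scalar blocks $K(\nabla p)^2$, with $K\neq0$, and of vector blocks
\begin{equation}\label{eq:block}
q_{A,P,N}(u)=A(\curl u)^2+P(\dv u)^2+N\big(\Tr(\nabla u\,\nabla u)-(\dv u)^2\big),\qquad A,P>0.
\end{equation}
Note that $2\mu\epsilon(u)^2+\lambda(\dv u)^2+\kappa(\curl u)^2$ is the block with
\begin{equation}\label{eq:APN}
A=\mu+\kappa,\qquad P=\lambda+2\mu,\qquad N=2\mu.
\end{equation}
After dividing the scalar equations by $K$ the system is strongly elliptic. We assume that its Dirichlet problem is uniquely solvable. The DN map is defined by $\langle\Lambda(U|_{\partial\Omega}),V|_{\partial\Omega}\rangle=\mc B(U,V)$ for solutions $U$. By symmetry, $\Lambda_1=\Lambda_2$ implies
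\begin{equation}\label{eq:alessandrini}
\delta\mc B(U_1,U_2)=0\quad\text{whenever $U_j$ solves the $j$-th system.}
\end{equation}

Fix $x_0\in\partial\Omega$. Choose Euclidean coordinates centred at $x_0$ with $e_3=-\nu(x_0)$, and put $t=x_3$. For a unit tangent vector $\xi$ let $\zeta=i\xi-e_3$. A \emph{model solution} of frequency $\xi$ is a solution of the principal part frozen at $x_0$ that has the form $e^{i\xi\cdot x}\hat U(t)$ and decays as $t\to\infty$. In a vector block the frozen equation is $A\Delta u+(P-A)\nabla\dv u=0$. Block by block, the model solutions are thus spanned by
\begin{equation}\label{eq:models}
p=e^{\zeta\cdot x},\qquad u=ae^{\zeta\cdot x}\ \ (a\cdot\zeta=0),\qquad u=\Big(e_3-\frac{P-A}{P+A}\,t\zeta\Big)e^{\zeta\cdot x}.
\end{equation}
The last one has divergence $-\frac{2A}{P+A}e^{\zeta\cdot x}\neq0$.

Let $d$ be the distance to $\partial\Omega$. We say that $\delta\mc B$ has \emph{weight} $j\geq0$ if near $\partial\Omega$ we have $\delta a_i=d^{\,j+i-2}\dot a_i$ with $\dot a_i$ smooth for every $i\geq2-j$, and if moreover $\delta a_\partial=0$ in case $j\geq2$. Weight $0$ always holds.

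\begin{lemma}\label{lem:bdry}
Assume that $\Lambda_1=\Lambda_2$ and that $\delta\mc B$ has weight $j$. Let $U$ and $V$ be model solutions at $x_0$ of the first and second system, of frequencies $\xi$ and $-\xi$. Then
\begin{equation}\label{eq:bdry}
\sum_{i\geq2-j}\int_0^\infty t^{j+i-2}\,\dot a_i(x_0)(U,V)\,dt+\mathbf 1_{\{j=1\}}\,\delta a_\partial(x_0)(U,V)|_{t=0}=0.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard boundary layer construction. In boundary normal coordinates $(y,d)$, look for a solution of the first system of the form
\[
e^{i\xi\cdot y/h}\sum_{l\geq0}h^lU^{(l)}(y,d/h),\qquad U^{(0)}(y,t)=\chi(y)\hat U(y,t).
\]
Here $\chi$ is supported near $x_0$, and $\hat U(y,\cdot)$ is the decaying solution of the equation frozen at $y$ with the same value at $t=0$ as $U$. Each further $U^{(l)}$ solves the same ODE in $t$, with an exponentially decaying source and zero initial value. This ODE is uniquely solvable among decaying functions, smoothly in $y$. Truncating the series and cutting off in $d$ leaves an error $O(h^L)$ in $L^2$, with $L$ as large as we like. We remove it by a correction in $H^1_0$ of the same size.

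Do the same for the second system with $-\xi$, and insert both solutions in \eqref{eq:alessandrini}. The terms with $i\geq2-j$ are of size $h^{j-1}$, those with $i<2-j$ are $O(h^{1-i})=o(h^{j-1})$, and the boundary term is $O(1)$. The coefficient of $h^{j-1}$ is the integral in $y$ of $\chi^2$ times a continuous function, whose value at $x_0$ is the left hand side of \eqref{eq:bdry}. Shrinking the support of $\chi$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:block}
In Lemma \ref{lem:bdry}, suppose that on some vector block $\dot a_2=q_{\dot A,\dot P,\dot N}$ and $\dot a_0=-\dot\varrho u^2$ at $x_0$, while $\dot a_1$ and $\delta a_\partial$ vanish there; put $\dot\varrho=0$ if $j<2$. If $\dot\varrho=0$ or $\dot N=2\dot A$, then $\dot A=\dot P=\dot N=\dot\varrho=0$.
\end{lemma}

\begin{proof}
Let $I_j=\int_0^\infty t^je^{-2t}\,dt$, and take $U=ae^{\zeta\cdot x}$, $V=\bar ae^{\bar\zeta\cdot x}$. The choices $a=e_3\times\xi$ and $a=\zeta$ give
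\[
2\dot AI_j=\dot\varrho I_{j-2},\qquad 4\dot NI_j=2\dot\varrho I_{j-2},
\]
with zero right hand sides if $j<2$. Hence $\dot N=\dot A$, and either hypothesis yields $\dot A=\dot N=\dot\varrho=0$. The last solution in \eqref{eq:models} then gives $\dot P=0$.
\end{proof}

\subsection{The Del Bar equation}
For an operator $\mc L$ and $\theta\in\mc C$, write $\mc L_\tau=e^{-\tau\theta\cdot x}\mc Le^{\tau\theta\cdot x}$. The following estimates are well known, see for instance \cite{ST09}.

\begin{lemma}\label{lem:carleman}
Let $\mc L$ be of Laplace type, $\Gamma$ a smooth matrix function, $B$ a ball and $j\geq0$ an integer. For large $\tau$ and all $v\in C_c^\infty(B)$,
\begin{align}
\tau\|v\|_{H^j}+\|v\|_{H^{j+1}}&\leq C\|\mc L_\tau v\|_{H^j},\label{eq:carleman}\\
\|v\|_{H^j}&\leq C\|\partial_\theta v+\Gamma v\|_{H^j}.\label{eq:transport-est}
\end{align}
The constants are uniform for $\theta$ in compact subsets of $\mc C$ and coefficients in bounded subsets of $C^\infty(\overline B)$. In particular, compactly supported solutions of $\mc Lv=0$ or of $\partial_\theta v+\Gamma v=0$ vanish.
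\end{lemma}

\begin{proof}
Normalise $\re\theta=-e_1$. Let $\Phi=\tau x_1+\varepsilon^{-1}x_1^2$ and $\Delta_\Phi=e^\Phi\Delta e^{-\Phi}$. The commutator of the symmetric and skew parts of $\Delta_\Phi$ gives $\|\Delta_\Phi v\|^2\geq8\varepsilon^{-1}\|\Phi'v\|^2$. Integration by parts gives $\|\nabla v\|^2\leq\|\Phi'v\|^2+\|\Delta_\Phi v\|\|v\|$. For fixed small $\varepsilon$ and large $\tau$ the lower order terms of $\mc L$ are thus absorbed. The factors $e^{x_1^2/\varepsilon}$ and $e^{i\tau\im\theta\cdot x}$ only change the constant, and \eqref{eq:carleman} follows for $j=0$.

The commutator of $\mc L_\tau$ with a derivative of order $j$ is bounded by $\tau\|v\|_{H^{j-1}}+\|v\|_{H^j}$, so the general case follows by induction. For \eqref{eq:transport-est}, take $\mc L=\Delta+2\Gamma\partial_\eta$ with $\eta\cdot\theta=1$, divide by $\tau$ and let $\tau\to\infty$.
\end{proof}

We also use the following existence theorem, see \cite[\S2]{Esk01}, \cite[\S1]{ER04} and \cite[Lemma 3.3]{Cek23}.

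\begin{lemma}\label{lem:frame}
For $\theta\in\mc C$, a smooth matrix function $\Gamma$ on $\R^3$ and a ball $B$, the equation $\partial_\theta\Phi+\Gamma\Phi=0$ has a smooth, pointwise invertible matrix solution on $\overline B$.
\end{lemma}

Combining such a solution on a larger ball with the Cauchy transform, we can solve $\partial_\theta v+\Gamma v=f$ in $C^\infty(\overline B)$ for every $f\in C^\infty(\overline B)$.

\begin{lemma}\label{lem:holomorphic}
Let $\Gamma(x,\theta)$ and $f(x,\theta)$ be smooth, and holomorphic in $\theta$ on an open subset of $\mc C$. Assume that for each such $\theta$ there is a smooth solution of $\partial_\theta v_\theta+\Gamma v_\theta=f$ supported in a fixed compact set. Then $\theta\mapsto v_\theta(x)$ is holomorphic for every $x$.
\end{lemma}

\begin{proof}
Restrict to a holomorphic curve $\theta(z)$ and write the equation as $L_zv_z=f_z$. We have
\[
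L_z(v_z-v_0)=f_z-f_0-(L_z-L_0)v_0.
\]
By \eqref{eq:transport-est}, the quotients $(v_z-v_0)/z$ are bounded in every $H^j$. Each limit point as $z\to0$ is a compactly supported solution of $L_0\dot v=f_0'-L_0'v_0$, and is therefore unique. So $v_z(x)$ is complex differentiable, and we conclude by Hartogs' theorem.
\end{proof}

\subsection{The null cone}
Let $\theta\in\mc C$ and $\theta^\perp=\{a\in\C^3\mid\theta\cdot a=0\}$. This plane consists of the vectors $\theta\times e$, $e\in\C^3$, and $\theta\times(\theta\times e)=(\theta\cdot e)\theta$. We may therefore define a linear form $\gamma_\theta$ on $\theta^\perp$ by
\[
\theta\times a=\gamma_\theta(a)\theta,\qquad\text{so that}\quad\gamma_\theta(\theta\times e)=\theta\cdot e.
\]
It is homogeneous of degree zero in $\theta$ and has kernel $\C\theta$. The amplitudes of our solutions will lie in the holomorphic vector bundle over $\mc C$ with fibres
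\[
\mc E_\theta=(\theta^\perp)^r\times\C^r\times\C^s\subset\C^n.
\]

\begin{lemma}\label{lem:liouville}
Let $T_\theta$ be a linear form on $\mc E_\theta$ which is holomorphic in $\theta\in\mc C$.
\begin{enumerate}
\item If $T$ is homogeneous of degree $-1$, then $T=0$.
\item If $T$ is homogeneous of degree $0$, then $T_\theta U=LU+L'\gamma_\theta(w)$ for unique linear forms $L$ on $\C^n$ and $L'$ on $\C^r$, independent of $\theta$.
\item If $T_\theta=\sum_j\theta_jB_j|_{\mc E_\theta}$ vanishes identically, for fixed linear forms $B_j$ on $\C^n$, then $\sum_jB_j\partial_jU=B'\dv w$ for a linear form $B'$ on $\C^r$ and all smooth $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrise $\mc C$ by $(y^2-z^2,i(y^2+z^2),2yz)$, where $(y,z)\in\C^2\setminus\{0\}$. By Liouville's theorem, a holomorphic function on $\mc C$ which is homogeneous of degree $-1$, $0$ or $1$ is zero, constant or linear, respectively. This settles the $\pi$ and $p$ components in (1) and (2). In (3) these components vanish because $\mc C$ spans $\C^3$. It remains to consider one copy of $\theta^\perp$.

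In (1), we get $T_\theta(\theta\times e)=l\cdot e$ for a constant vector $l$. Taking $e=\theta$ shows that $l=0$. In (2), we get $T_\theta(\theta\times e)=\theta\cdot Xe$ for a constant matrix $X$, and $\theta\cdot X\theta=0$ on $\mc C$. Hence $Xe=e\times l+l'e$ for unique $l\in\C^3$ and $l'\in\C$, which means $T_\theta(a)=l\cdot a+l'\gamma_\theta(a)$. In (3), we have $\theta\cdot Xa=0$ for all $a\in\theta^\perp$, so every null vector is an eigenvector of $X^T$. Since $\mc C$ is connected and spans $\C^3$, the matrix $X$ is scalar.
\end{proof}

\section{Complex Geometric Optics and the transport equation}\label{sec:cgo}

Fix $\theta\in\mc C$. We work with formal series $f=e^{\tau\theta\cdot x}\sum_{j\geq-l}\tau^{-j}f^j$, where $f^j\in C^\infty(\overline B)$. For such a series we write $f=O(\tau^l)$ and call $f^{-l}$ its \emph{amplitude}. A family of functions has expansion $f$ if, after division by $e^{\tau\theta\cdot x}$, it is asymptotic to the series in $C^\infty(\overline B)$ as $\tau\to+\infty$. First order operators raise the order $l$ by at most one. So does $\Delta$, because $\theta^2=0$.

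By \eqref{eq:P} we have $\mc P_\tau=\tau\mc T+\mc P$, where
\begin{equation}\label{eq:T}
\mc T=2\partial_\theta+\Gamma_\theta,\qquad\Gamma_\theta U=\big(E\,\theta\times w+\theta(\pi-GU),\ \ \theta\cdot FU,\ \ 0\big).
\end{equation}
The matrix $\Gamma_\theta$ is linear in $\theta$ and preserves $\mc E_\theta$. If $U=O(1)$ solves $\mc SU=0$, then its amplitude $U^0$ takes values in $\mc E_\theta$ and satisfies $\mc TU^0=0$.

\subsection{CGO construction}

\begin{proposition}\label{prop:cgo}
For each $\theta\in\mc C$ there are $3r+s$ families of smooth solutions of $\mc SU=0$ on $\overline B$, with expansions $U=O(1)$, whose amplitudes form a basis of $\mc E_\theta$ at every point of $\overline B$.
\end{proposition}

\begin{proof}
\emph{Step 1: solutions of $\mc QY=0$.} Write $\mc Q_\tau=\tau\mc T'+\mc Q$. Let $Y^0$ be any smooth solution of $\mc T'Y^0=0$ on a larger closed ball. By Lemma \ref{lem:frame} we can solve $\mc T'Y^j=-\mc QY^{j-1}$ there for all $j\geq1$. A Borel sum of the resulting series solves the conjugated equation up to an error $O(\tau^{-\infty})$. By duality, \eqref{eq:carleman} for the adjoint of $\mc Q$ gives a correction which is $O(\tau^{-\infty})$ in $L^2$. Interior elliptic estimates lose only powers of $\tau$, so the correction is $O(\tau^{-\infty})$ in $C^\infty(\overline B)$. We obtain exact solutions $Y=O(1)$ with amplitude $Y^0$, and then $\mc S(\mc JY)=0$.

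\emph{Step 2: choice of amplitudes.} Let $J_\theta(v,f,q)=(\theta f,\theta\cdot v,0)$ be the first order symbol of $\mc J$. Its image is
\[
\mc F_\theta=\{(w,\pi,p)\in\mc E_\theta\mid\gamma_\theta(w)=0,\ p=0\},
\]
which has dimension $2r$. The identity $\mc P\mc J=\mc J\mc Q$ gives $\mc TJ_\theta=J_\theta\mc T'$. Hence $\mc T$ preserves functions with values in $\mc F_\theta$, and $\mc T'$ preserves functions with values in $\ker J_\theta$.

Let $V$ be an $\mc F_\theta$-valued solution of $\mc TV=0$, and choose a smooth $Y^0$ with $J_\theta Y^0=V$. Then $\mc T'Y^0$ takes values in $\ker J_\theta$. By solving a transport equation in $\ker J_\theta$ we may correct $Y^0$ so that $\mc T'Y^0=0$. Now $\tau^{-1}\mc JY$ is a solution with amplitude $V$. By Lemma \ref{lem:frame} this produces $2r$ solutions whose amplitudes form a basis of $\mc F_\theta$ at each point.

Next take constants $v_0\in(\theta^\perp)^r$ and $q_0\in\C^s$, and solve $2\partial_\theta h=-E\gamma_\theta(v_0)$. Then $Y^0=(v_0+\theta h,0,q_0)$ lies in $\ker J_\theta$, and $\mc T'Y^0=0$ by \eqref{eq:Q}. Thus $\mc JY=O(1)$, and its amplitude equals $(v_0,0,q_0)$ modulo $\mc F_\theta$. Letting these constants run through a basis of $\mc E_\theta/\mc F_\theta$ gives the remaining $r+s$ solutions.
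\end{proof}

\subsection{Comparison of two systems}
Assume now the hypotheses of Theorem \ref{thm:main}. For each $\theta$, fix solutions of $\mc S_1$ as in Proposition \ref{prop:cgo} and call them the \emph{frame}. For $U=(w,\pi,p)$ in the frame, let $U+W$ be the corresponding solution of $\mc S_2$. Then $W$ is supported in $\Sigma$, and
\begin{equation}\label{eq:W}
\mc S_2W=-\delta\mc S\,U,\qquad\mc P_2W=-\delta\mc P\,U.
\end{equation}

\begin{lemma}\label{lem:expansion}
The family $W$ has an expansion $W=O(1)$ with coefficients supported in $\Sigma$, and $\mc T_2W^0=-\delta\Gamma_\theta U^0$.
\end{lemma}

\begin{proof}
The operator $\delta\mc P$ has order one, and its coefficients are supported in $\Sigma$. Hence $\widetilde W=e^{-\tau\theta\cdot x}W$ satisfies $(\tau\mc T_2+\mc P_2)\widetilde W\sim\sum_{j\geq0}\tau^{1-j}R^j$, with $R^0=-\delta\Gamma_\theta U^0$. By \eqref{eq:carleman}, $\widetilde W$ is bounded in $C^\infty$. Every limit point solves $\mc T_2W^0=R^0$, and it is unique by \eqref{eq:transport-est}. The function $\tau(\widetilde W-W^0)$ satisfies an equation of the same form, so we can iterate.
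\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\mc O\subset\mc C$ be open and invariant under multiplication by $\C\setminus\{0\}$. Let $\Theta_\theta(x):\mc E_\theta\to\C^n$ be smooth, and holomorphic and homogeneous of degree $l$ in $\theta\in\mc O$. Assume that for each $\theta\in\mc O$ and each $U$ in the frame there is a smooth $V$, supported in $\Sigma$, with $\mc T_2V=\Theta_\theta U^0$. Define $T_\theta(x):\mc E_\theta\to\C^n$ by requiring $V=T_\theta U^0$ on the frame. Then $T_\theta$ is holomorphic and homogeneous of degree $l-1$ in $\theta$.
\end{lemma}

\begin{proof}
The map $T_\theta$ is smooth in $x$ and supported in $\Sigma$. Since $\mc T_1U^0=0$, it satisfies
\[
2\partial_\theta T_\theta+\Gamma_{2,\theta}T_\theta-T_\theta\Gamma_{1,\theta}=\Theta_\theta\quad\text{on }\mc E_\theta.
\]
This equation does not involve the frame. Apply Lemma \ref{lem:holomorphic} in a local holomorphic trivialisation of $\mc E$. Homogeneity follows from the uniqueness of compactly supported solutions.
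\end{proof}

\section{Uniqueness in the setting of Stokes type systems}\label{sec:stokes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of Section \ref{sec:cgo} and write $W=(z,\varpi,q)$. The first two steps show that $z$ and $q$ are $O(\tau^{-2})$.

\medskip
\emph{Step 1: the leading term.} By Lemmas \ref{lem:expansion} and \ref{lem:comparison}, $W^0=T_\theta U^0$ with $T_\theta$ holomorphic of degree zero on $\mc C$. The last component of the transport equation is $\partial_\theta q^0=0$, so $q^0=0$.

The second component of $\mc S_2W=-\delta\mc SU$ gives $\dv z=O(1)$, that is, $\theta\cdot z^0=0$. Thus both $\theta\times z^0$ and $\theta\times w^0$ are multiples of $\theta$. By \eqref{eq:T}, so is $\partial_\theta z^0$. Therefore $\partial_\theta(\theta\times z^0)=0$, and so $\theta\times z^0=0$. It follows that $z^0=\theta\,T'_\theta U^0$, where $T'_\theta$ is holomorphic of degree $-1$. Lemma \ref{lem:liouville} now gives
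\begin{equation}\label{eq:W0}
z^0=0,\qquad q^0=0,\qquad\varpi^0=L(x)U^0+L'(x)\gamma_\theta(w^0).
\end{equation}
The matrices $L,L'$ do not depend on $\theta$ or $U$. They are linear combinations of the values of $T_\theta$ at finitely many $\theta$, so they are smooth and supported in $\Sigma$.

\medskip
\emph{Step 2: the second term.} Fix $\eta\in\R^3\setminus\{0\}$ and let $\mc O_\eta=\{\theta\in\mc C\mid\eta\cdot\theta\neq0\}$. For $\theta\in\mc O_\eta$, the operator $\partial_\eta$ acts on the coefficients of formal series as $\tau\,\eta\cdot\theta+\partial_\eta$. It is therefore invertible on formal series. Define
\[
\varphi=\partial_\eta^{-1}(\eta\cdot\curl w),\qquad v=\curl w-\nabla\varphi.
\]
Then $\varphi=O(1)$, with amplitude $\gamma_\theta(w^0)$.

We claim that each of $U,\varphi,v,\Delta\varphi$ has the form $\partial_\eta^{-1}\mc DU$, where $\mc D$ is a first order differential operator independent of $\theta$ and $U$. This is clear for $U$ and $\varphi$. For the other two we use $\mc S_1U=0$, which gives
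\begin{align*}
\partial_\eta v&=-\eta\times\curl\curl w=-\eta\times\big(\curl(E_1w)+\nabla\pi+F_1U\big),\\
\partial_\eta\Delta\varphi&=-\eta\cdot\curl\curl\curl w=-\eta\cdot\big(\nabla\dv(E_1w)-\Delta(E_1w)+\curl(F_1U)\big).
\end{align*}
In the second line, $\dv(E_1w)=\nabla E_1\cdot w+E_1G_1U$ contains no derivatives of $U$. Also, $\Delta U$ is a first order expression in $U$, because $\mc P_1U=0$. This proves the claim. Consequently all four series are $O(1)$, and their amplitudes have the form $\Theta_\theta U^0$, with $\Theta_\theta$ holomorphic of degree zero on $\mc O_\eta$.

Now put
\[
W'=W-(0,\ LU+L'\varphi,\ 0).
\]
By \eqref{eq:W0}, $W'=O(\tau^{-1})$. Its amplitude $V$ is supported in $\Sigma$, and the first and last components of $V$ are $z^1$ and $q^1$. We compute $\mc P_2W'$ from \eqref{eq:W} and the Leibniz rule. In the result we replace $\Delta U$ by a first order expression in $U$, and $\nabla\varphi$ by $\curl w-v$. This gives
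\begin{equation}\label{eq:Wprime}
\mc P_2W'=\sum_jB_j\partial_jU+B_0\,(U,\varphi,v,\Delta\varphi),
\end{equation}
where the matrices $B_j(x)$ and $B_0(x)$ do not depend on $\theta$, $\eta$ or $U$.

The left hand side of \eqref{eq:Wprime} is $O(1)$, so $\sum_j\theta_jB_jU^0=0$. This holds for the whole frame, and for every $\theta\in\mc C$ by a suitable choice of $\eta$. Lemma \ref{lem:liouville}(3) shows that $\sum_jB_j\partial_jU=B'\dv w=B'G_1U$. Taking amplitudes in \eqref{eq:Wprime}, we obtain
\[
\mc T_2V=\Theta_\theta U^0,
\]
with a new $\Theta_\theta$ which is again holomorphic of degree zero on $\mc O_\eta$.

By Lemma \ref{lem:comparison}, the map $U^0\mapsto(z^1,q^1)$ is holomorphic of degree $-1$ on $\mc O_\eta$. This map is defined without reference to $\eta$, and the sets $\mc O_\eta$ cover $\mc C$. Lemma \ref{lem:liouville}(1) therefore gives $z^1=0$ and $q^1=0$.

\medskip
\emph{Step 3: the curl coupling.} We return to the first equation in \eqref{eq:W}, now knowing that $z,q=O(\tau^{-2})$. Put $f=F_2W+\delta F\,U=O(1)$. Since $\Delta z$ and $\curl(E_2z)$ are $O(\tau^{-1})$, the first component reads
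\begin{equation}\label{eq:first}
\curl(\delta E\,w)+\nabla(\varpi-\dv z)+f=O(\tau^{-1}).
\end{equation}
Apply $\curl$ and use
\[
\curl\curl(\delta E\,w)=\delta E\,\curl\curl w+\nabla\delta E\times\curl w+\curl(\nabla\delta E\times w).
\]
By $\mc S_1U=0$, the series $\curl\curl w$ is $O(\tau)$ with amplitude $\theta\,(E_1\gamma_\theta(w^0)+\pi^0)$. The coefficient of $\tau$ in the curl of \eqref{eq:first} is thus
\begin{equation}\label{eq:curl}
\theta\,\delta E\big(E_1\gamma_\theta(w^0)+\pi^0\big)+\nabla\delta E\times(\theta\times w^0)+\theta\times(\nabla\delta E\times w^0)+\theta\times f^0=0.
\end{equation}
By \eqref{eq:W0}, this identity is pointwise linear in $U^0$. It therefore holds at each $x$ for every $U^0\in\mc E_\theta$.

Take $U^0=(0,\pi^0,0)$. Then $f^0$ does not depend on $\theta$, and $\theta\times f^0=-\theta\,\delta E\pi^0$ for all $\theta\in\mc C$, hence for all $\theta\in\C^3$. For each of the $r$ fields, the left hand side is a skew-symmetric matrix applied to $\theta$ and the right hand side is a scalar multiple of $\theta$. Both must vanish, so $\delta E=0$.

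\medskip
\emph{Step 4: the potential.} The coefficient of $\tau$ in \eqref{eq:first} is now $\theta\varpi^0=0$. Hence $W=O(\tau^{-1})$ and $f^0=\delta F\,U^0$. Both $\dv z$ and $\Delta q$ are $O(\tau^{-1})$, so the last two components of $\mc S_2W=-\delta\mc SU$, together with \eqref{eq:curl}, give
\[
\delta G\,U^0=0,\qquad\delta H\,U^0=0,\qquad\theta\times\delta F\,U^0=0\qquad\text{for all }U^0\in\mc E_\theta.
\]
Each standard basis vector of $\C^n$ lies in $\mc E_\theta\cap\mc E_{\bar\theta}$ for some $\theta\in\mc C$, and $\theta,\bar\theta$ are linearly independent. We conclude that $\delta F$, $\delta G$ and $\delta H$ vanish.
\end{proof}

\section{Uniqueness in the setting of elastic media}\label{sec:elastic}

\subsection{Reduction to Stokes type}
The operator associated with the block \eqref{eq:block} is
\[
\mc L_{A,P,N}u=-\curl(A\curl u)+\nabla(P\dv u+\nabla N\cdot u)-(\nabla^2N)u-(\dv u)\nabla N.
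\]
We introduce the notation
\begin{gather*}
g=\sqrt A,\qquad\psi=\nabla\log g,\qquad\chi=A^{-1}\nabla N,\qquad\ell=A/P,\qquad\mathsf c=\psi+\ell(\psi-\chi),\\
Z=2\nabla\psi-(\dv\psi+\psi^2)\id+3\psi\otimes\psi-A^{-1}\nabla^2N+\ell(\psi-\chi)\otimes(\psi-\chi).
\end{gather*}

\begin{lemma}\label{lem:normal}
For a vector field $u$ and a function $\varsigma$, put $w=gu$ and $\pi=g^{-1}(P\dv u+\varsigma)+(\chi-\psi)\cdot w$. Then
\begin{align*}
\dv w&=\ell\pi+\mathsf c\cdot w-\ell g^{-1}\varsigma,\\
g^{-1}(\mc L_{A,P,N}u+\nabla\varsigma)&=-\curl\curl w+\nabla\pi+\mathsf c\,\pi+Zw-\ell g^{-1}(\psi-\chi)\varsigma.
\end{align*}
Conversely, given $w=gu$, the first identity is equivalent to the definition of $\pi$.
\end{lemma}

\begin{proof}
Let $e=g\dv u=\dv w-\psi\cdot w$. The definition of $\pi$ says that $e=\ell(\pi-g^{-1}\varsigma+(\psi-\chi)\cdot w)$, which is the first identity. For the second, add up
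\begin{align*}
-g^{-1}\curl(A\curl u)&=-(\curl+\psi\times)(\curl w-\psi\times w)\\
&=-\curl\curl w-\nabla(\psi\cdot w)+2(\nabla\psi)w-(\dv\psi+\psi^2)w+(e+2\psi\cdot w)\psi,\\
g^{-1}\nabla(P\dv u+\nabla N\cdot u+\varsigma)&=(\nabla+\psi)(\pi+\psi\cdot w),\\
-g^{-1}\big((\nabla^2N)u+(\dv u)\nabla N\big)&=-A^{-1}(\nabla^2N)w-e\chi,
\end{align*}
and substitute for $e$.
\end{proof}

We shall use two consequences of the formula for $Z$:
\begin{gather}
\Tr Z=-\dv(\psi+\chi)-2\psi\cdot\chi+\ell(\psi-\chi)^2,\label{eq:trace}\\
Z=-2\nabla\psi-(\dv\psi+\psi^2)\id+(9\ell-5)\psi\otimes\psi\qquad\text{if }N=2A.\label{eq:Zlame}
\end{gather}

\begin{lemma}\label{lem:gluing}
Let two forms as in \S\ref{ssec:bdry} have the same DN map and the same $a_\partial$, and let their other coefficients agree to infinite order on $\partial\Omega$. Extend the coefficients of the first smoothly to $\R^3$, preserving ellipticity, and use the same coefficients for the second outside $\Omega$. Then, on any ball $B\supset\overline\Omega$, each smooth solution of the first system agrees outside $\Omega$ with a smooth solution of the second.
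\end{lemma}

\begin{proof}
Inside $\Omega$, replace the given solution by the solution of the second system with the same Dirichlet data. The conormal derivatives agree, so the result is a weak solution in $B$. The coefficients are smooth, so this solution is smooth by elliptic regularity.
\end{proof}

\subsection{Poroelasticity and thermoelasticity}
Both systems are associated with a form
\begin{equation}\label{eq:form}
\int_\Omega2\mu\epsilon(u)^2+\lambda(\dv u)^2-\varrho u^2-2\alpha p\dv u-2\beta\,\nabla p\cdot u+K(\nabla p)^2-Sp^2\,dx,
\end{equation}
whose conormal derivative is $(\sigma\nu,\,K\partial_\nu p-\beta u\cdot\nu)$. Indeed, in \eqref{eq:biot} we have $u_f=K\nabla p-\beta u$, and we obtain \eqref{eq:form} with
\begin{equation}\label{eq:biot-coeff}
K=\frac1{\omega^2m+i\omega b},\qquad\beta=\omega^2\rho_fK,\qquad\varrho=\omega^2\rho-\omega^2\rho_f\beta,\qquad S=\frac1M.
\end{equation}
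For \eqref{eq:thermo} we take $K=k/(i\omega)$, $\beta=0$, $\varrho=\omega^2\rho$ and $S=c$. Using the principal square root, set
\[
\mathsf a=\frac{\alpha-\beta}{\sqrt K},\qquad\mathsf b=\frac{\nabla\beta}{\sqrt K},\qquad V=\frac SK-\frac{\Delta\sqrt K}{\sqrt K}.
\]
Replacing $p$ by $p/\sqrt K$ and integrating by parts turns \eqref{eq:form} into
\begin{equation}\label{eq:normalised}
\begin{split}
&\int_\Omega2\mu\epsilon(u)^2+\lambda(\dv u)^2-\varrho u^2-2\mathsf a\,p\dv u+2p\,\mathsf b\cdot u+(\nabla p)^2-Vp^2\,dx\\
&\qquad-\int_{\partial\Omega}(\partial_\nu\log\sqrt K)\,p^2+2\beta K^{-1/2}p\,u\cdot\nu\,dS.
\end{split}
\end{equation}

\begin{proposition}\label{prop:invariants}
Consider two forms \eqref{eq:form} with $\mu>0$, $\lambda+2\mu>0$, complex $\varrho,\alpha,\beta,S$, and $K$ taking values in $\C\setminus(-\infty,0]$. Assume that the Dirichlet problems are uniquely solvable and that the DN maps agree. Then $K$ and $\beta$ agree on $\partial\Omega$, and $\lambda,\mu,\varrho,\mathsf a,\mathsf b,V$ agree in $\Omega$.
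\end{proposition}

\begin{proof}
\emph{Step 1: boundary determination.} Lemmas \ref{lem:bdry} and \ref{lem:block} with $j=0$ show that $\lambda,\mu$ and $K$ agree on $\partial\Omega$. Hence the two forms \eqref{eq:normalised} have the same DN map, and their difference has weight $1$.

Suppose that it has weight $j\geq1$, and denote the leading coefficients at a boundary point by dots. Lemma \ref{lem:block} with $\dot N=2\dot A$ gives $\dot\lambda=\dot\mu=0$, and also $\dot\varrho=0$ if $j\geq2$. Next we use \eqref{eq:bdry} with the scalar model solution in the second argument, and three choices of the first argument.
\begin{itemize}
\item The scalar model solution gives $\delta(\partial_\nu\log\sqrt K)=0$ if $j=1$, and $\dot V=0$ if $j\geq2$.
\item The divergence free solution $u=\zeta e^{\zeta\cdot x}$ gives $\delta(\beta K^{-1/2})=0$ if $j=1$. If $j\geq2$ it gives $\dot{\mathsf b}\cdot\zeta=0$ for all $\xi$, so $\dot{\mathsf b}=0$.
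\item The last solution in \eqref{eq:models} then gives $\dot{\mathsf a}=0$.
\end{itemize}
So the difference has weight $j+1$. By induction, the boundary terms of the two forms agree, as do the full jets of $\lambda,\mu,\varrho,\mathsf a,\mathsf b,V$ on $\partial\Omega$. We extend these six coefficients as in Lemma \ref{lem:gluing}.

\medskip
\emph{Step 2: application of Theorem \ref{thm:main}.} The equations of \eqref{eq:normalised} are
\[
\mc L_{\mu,\lambda+2\mu,2\mu}u+\varrho u-\nabla(\mathsf ap)-\mathsf bp=0,\qquad\Delta p+Vp+\mathsf a\dv u-\mathsf b\cdot u=0.
\]
By Lemma \ref{lem:normal} with $\varsigma=-\mathsf ap$, they are equivalent to a system of Stokes type with $r=s=1$ and $E=0$. Indicating the columns of a matrix by subscripts, its coefficients include
\[
G_\pi=\ell,\quad F_w=Z+\frac\varrho\mu\id,\quad G_p=\frac{\ell\mathsf a}g,\quad F_p=-\frac{3\ell\mathsf a\psi+\mathsf b}g,\quad H_p=V+\frac{\ell\mathsf a^2}\mu.
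\]
The two changes of unknowns coincide outside $\overline\Omega$. By Lemma \ref{lem:gluing} and Theorem \ref{thm:main} with $\Sigma=\overline\Omega$, these five quantities agree for the two systems.

\medskip
\emph{Step 3: recovery of the coefficients.} We have $\ell_1=\ell_2$. The function $h=\log(g_2/g_1)$ has compact support and $\delta\psi=\nabla h$. By \eqref{eq:Zlame}, the trace-free part of $\delta F_w=0$ says that $\nabla^2h-\frac13(\Delta h)\id$ is a linear expression in $\nabla h$ with smooth coefficients. The divergence of this trace-free Hessian is $\frac23\Delta\nabla h$. Thus $\nabla h$ solves a system of Laplace type, and it vanishes by Lemma \ref{lem:carleman}.

Therefore $\mu_1=\mu_2$, and then $\lambda_1=\lambda_2$. We read off $\varrho,\mathsf a,\mathsf b,V$ from $F_w,G_p,F_p,H_p$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biot}]
Since $b,\rho_f>0$, both $K$ and $\beta$ in \eqref{eq:biot-coeff} have negative imaginary part. Proposition \ref{prop:invariants} therefore applies. As $\rho$ and $\rho_f$ are real, $\im\varrho=-\omega^2\rho_f\im\beta>0$, and so
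\[
K=\frac\beta{\omega^2\rho_f}=-\frac{\beta\im\beta}{\im\varrho}.
\]
Since $\varrho_1=\varrho_2$, it follows that $|\delta\sqrt K|\leq C|\delta\beta|$ on $\overline\Omega$. Since $\mathsf b_1=\mathsf b_2$, we get
\[
|\nabla\delta\beta|=|\mathsf b\,\delta\sqrt K|\leq C|\delta\beta|,\qquad\delta\beta|_{\partial\Omega}=0.
\]
Gr\"onwall's inequality along segments starting on $\partial\Omega$ gives $\beta_1=\beta_2$, and thus $K_1=K_2$. Now $K$ determines $m$ and $b$, the quotient $\beta/K$ determines $\rho_f$, and $\varrho$ determines $\rho$. Finally, $\mathsf a$ determines $\alpha$ and $V$ determines $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thermo}]
Proposition \ref{prop:invariants} determines $\lambda,\mu,\rho$, the boundary values of $k$, the quotient $\alpha/\sqrt k$, and
\[
V=\frac{i\omega c}k-\frac{\Delta\sqrt k}{\sqrt k}.
\]
By the equality of the real parts of $V$, the function $h=\sqrt{k_2/k_1}$ solves $\dv(k_1\nabla h)=0$. It equals $1$ on $\partial\Omega$, so $k_1=k_2$. The imaginary part of $V$ then gives $c$, and $\alpha/\sqrt k$ gives $\alpha$.
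\end{proof}

\begin{proposition}\label{prop:inviscid}
Theorem \ref{thm:biot} is false if $b\equiv0$ is allowed.
\end{proposition}

\begin{proof}
Take a medium with constant positive coefficients and $b=0$, and a frequency at which the Dirichlet problem is uniquely solvable. Let $h$ be real, with $h-1\in C_c^\infty(\Omega)$ non-zero and small in $C^2$. Keep $\lambda$, $\mu$ and $b=0$, and define
\begin{gather*}
\tilde m=\frac m{h^2},\qquad\tilde\rho_f=\frac{\rho_f}{h^2},\qquad\tilde\rho=\rho+(h^{-2}-1)\frac{\rho_f^2}m,\\
\tilde\alpha=\frac{\rho_f}m+h\Big(\alpha-\frac{\rho_f}m\Big),\qquad\frac1{\tilde M}=\frac{h^2}M+\frac{h\Delta h}{\omega^2m}.
\end{gather*}
These coefficients are positive. We have $\tilde K=h^2K$, while $\beta,\varrho,\mathsf a,\mathsf b,V$ are unchanged. The two media thus have the same form \eqref{eq:normalised} and agree near $\partial\Omega$, so they have the same DN map.
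\end{proof}

\subsection{Cosserat solids}

\begin{proof}[Proof of Theorem \ref{thm:cosserat}]
The energy \eqref{eq:cosserat} is coercive on $H^1_0$. Its principal part consists of two blocks $(A,P,N)$ and $(A',P',N')$, given by \eqref{eq:APN}. We mark all quantities attached to the second block by primes.

\medskip
\emph{Step 1: boundary determination.} Suppose that the differences of all six moduli are $O(d^{\,j})$. The lower order terms of \eqref{eq:cosserat} involve only $\kappa$. Hence $\delta\mc B$ has weight $j$, with $\dot a_1=\dot a_0=0$ on $\partial\Omega$. Lemma \ref{lem:block}, applied to each block, shows that the differences are $O(d^{\,j+1})$. So the full jets agree. We extend the moduli as in Lemma \ref{lem:gluing}, preserving the positivity assumptions.

\medskip
\emph{Step 2: application of Theorem \ref{thm:main}.} The equilibrium equations are
\[
\mc L_{A,P,N}u+2\curl(\kappa\phi)=0,\qquad\mc L_{A',P',N'}\phi+2\kappa\curl u-4\kappa\phi=0.
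\]
Put $w=gu$, $w'=g'\phi$ and $\mathsf e=2\kappa/(gg')>0$, and divide the equations by $g$ and $g'$. The coupling terms become
\[
\curl(\mathsf ew')+\mathsf e\,\psi\times w'\qquad\text{and}\qquad\curl(\mathsf ew)-(\nabla\mathsf e+\mathsf e\psi)\times w-2\mathsf e\frac g{g'}w',
\]
respectively. By Lemma \ref{lem:normal} with $\varsigma=0$, we obtain a system of Stokes type with $r=2$ and $s=0$. Lemma \ref{lem:gluing} and Theorem \ref{thm:main} show that the following quantities agree for the two solids:
\[
\mathsf e,\qquad\mathsf e\psi,\qquad\ell,\qquad\ell',\qquad\mathsf c,\qquad\mathsf c',\qquad Z'-2\mathsf e\frac g{g'}\id.
\]

\medskip
\emph{Step 3: recovery of the moduli.} Since $\mathsf e>0$, the vector fields $\psi$ agree. The coefficients agree outside $\Omega$, so $A_1=A_2$. Then $\ell$ gives $P$, and $\mathsf c$ gives $\chi$, hence $N$.

For the second block let $h=\log(g_2'/g_1')$, which has compact support. We have $\delta\psi'=\nabla h$, and $\delta\mathsf c'=0$ gives $\delta\chi'=(1+1/\ell')\nabla h$. Take the trace of the last quantity in the list above and use \eqref{eq:trace}. We find that $(2+1/\ell')\Delta h$ is a linear expression in $\nabla h$ and $h$ with smooth coefficients. By Lemma \ref{lem:carleman}, $h=0$. Thus $A'$ agrees for the two solids, and so do $P'$ and $N'$, as before. By \eqref{eq:APN}, all six moduli agree.
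\end{proof}

\end{document}
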